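# Near-Optimal Dynamic Priorities for Peak Age of Information in Multi-Class M/G/1 Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a non-preemptive server shared by $k$ Poisson sources, each with its own service time distribution and its own finite or infinite buffer. The goal is to minimize the mean Peak Age of Information (PAoI) over all causal policies. Earlier work evaluates fixed disciplines, and the best guarantee we know against the optimal policy is a factor of two. We show that a policy whose weighted PAoI is within a factor $1+\varepsilon$ of the optimum can be computed in time $f(\varepsilon)$ times a fixed polynomial in the input size. In the same time, given a PAoI target for each source, we either show that the targets are unachievable or find a policy that meets all of them up to a factor $1+\varepsilon$. Nothing is assumed about the load, the spread of the rates, or the variability of the service times. The proof splits time into boundedly many scales and describes the achievable performance at each scale by a polytope whose size does not depend on $k$.

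## I. Introduction

The Age of Information (AoI) of a source is the time since the generation of its newest processed packet [1]. It grows linearly and drops whenever a newer packet is completed. The mean of its values just before the drops is the Peak Age of Information (PAoI) [2]. When many sensors share one processor, the PAoI of each depends on which packets the processor takes and when.

Xu and Gautam [3] computed PAoI under static priorities, for buffers of size one and for infinite buffers served First Come First Serve (FCFS) or Last Come First Serve (LCFS). They found that FCFS sometimes beats both alternatives. Their aim was to identify the best buffer setting and discipline, and they left dynamic priorities for future work. We take up the general question: how small can PAoI be made by any causal policy, and can such a policy be computed?

Source $i\in\{1,\dots,k\}$ generates packets as a Poisson process of rate $\lambda_i$. Its service times are i.i.d. copies of $P_i$, with mean $m_i\in(0,\infty)$, and become known only at completion. Its buffer holds $n_i\in\{1,2,\dots,\infty\}$ waiting packets. The system starts empty and service is non-preemptive. A policy sees the whole past and may randomize, idle, discard packets, and serve any stored packet. All the disciplines of [3] belong to this class.

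A packet is *informative* if it is newer than all packets of its source served before it. Let $N_i(T)$ count the informative packets of source $i$ started by time $T$, and let $\Gamma_i(T)$ be their total waiting time. Suppose they arrive at $s_1<\dots<s_N$, and put $s_0=0$. The $j$th peak is the completion time of the $j$th of them minus $s_{j-1}$. The peaks and the remainder $T-s_N$ therefore add up to $T+\Gamma_i(T)$ plus the service times. Accordingly, the PAoI of source $i$ is

$$A_i=m_i+b_i,\qquad b_i=\limsup_{T\to\infty}\frac{T+\mathbb E\Gamma_i(T)}{\mathbb EN_i(T)}. \tag{1}$$

For ergodic policies this is the usual mean peak.

For statements about running time, all data are rational and each service law is a finite table. Our constants do not depend on the laws, so other laws are covered too. It suffices to know $m_i$ and a table that can be coupled with $P_i$ to within $\gamma m_i$ in mean, where $\gamma$ depends only on $\varepsilon$.

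The control problem has a state space exponential in $k$, and its objective is a sum of ratios. Moreover, a service that is negligible for one source may block another for many of its inter-arrival times. Our contributions are the following.

1. For any weights $w_i>0$, we compute a policy that minimizes $\sum_iw_iA_i$ within a factor $1+\varepsilon$ over all policies, in time $f(\varepsilon)$ times a fixed polynomial (Theorem 8).
2. We determine the whole achievable region of $(A_1,\dots,A_k)$ to the same accuracy in every coordinate (Theorem 9). This also gives an approximation scheme for $\max_iw_iA_i$.
3. We show that near-optimal control has bounded complexity. The sources fall into groups, and the server follows nested finite decision trees whose number and size depend only on $\varepsilon$ (Sections IV and V).

Section II reviews related work. Section III gives two reductions on policies, and Section IV separates the time scales. Section V analyzes the scales one at a time. Section VI derives the main theorems, and Section VII concludes.

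## II. Related Work

Huang and Modiano [4] derived the PAoI of multi-class M/G/1 and M/G/1/1 queues and optimized the sampling rates within these two disciplines. Their M/G/1/1 formula yields a factor 2 against all policies, as we recall in Section VI-B. We know of no better guarantee for our model. Priority queues with fixed disciplines are analyzed in [3] and, with time-varying rates, in [5].

Optimal policies for PAoI are known when fresh packets can be generated at will. Talak et al. [6] showed that stationary randomized scheduling is then optimal in slotted networks. Bedewy et al. [7] and Zhu and Gong [8] treated random service times. In these models the scheduler never has to wait for a source, nor to weigh a stale packet against a future one.

With random arrivals and heterogeneous sources, guarantees have mainly been obtained for time-average AoI, and they are constant factors. Kadota and Modiano [9] obtained a factor 4 in slotted time. Saurav [10] obtained a factor 3 in the multi-source M/G/1 queue, and Saurav and Vaze [11] treated general arrivals. As noted in [10], the obstacle is that no lower bound better than zero was available for the waiting times under an optimal policy. For PAoI, our polytopes account for these waiting times to any accuracy.

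We borrow several ideas. Tracking a few large items exactly and many small ones in aggregate appears in the data broadcast scheme of Kenyon, Schabanel and Young [12]. It also appears in the scheme of AmaniHamedani, Aouad and Saberi [13] for a constant number of matching queues. We use the shifting argument of [14], mean-field approximation [15], time-scale averaging [16], and multiplicative weights [17]. Idling for a simulated service time is a device used in [10]. The new part is the recursion over scales in Section V, which handles any number of queues with unrelated rates and service laws.

## III. Rank Policies and Inserted Delays

A policy is *cyclic* if it runs in i.i.d. cycles of finite mean length, each of which starts with a free server and uses only packets that arrive during it. Then $\theta_i=\lim\mathbb EN_i(T)/T$ and $q_i=\lim\mathbb E\Gamma_i(T)/T$ exist, and

$$b_i=\frac{1+q_i}{\theta_i},\qquad \theta_i\le\lambda_i,\qquad \sum_i\theta_im_i\le1. \tag{2}$$

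We use three operations on policies.

- To *skip* a service is to idle for a time drawn from the service law and continue as if the service had taken place. We call this a *dummy job*.
- To *thin* a source is to skip its services independently with a fixed probability. This multiplies $\theta_i$ and $q_i$ by the same factor.
- To *time-share* cyclic policies is to pick one at random for each cycle, with probability proportional to its desired share of time divided by its mean cycle length. This averages the vectors $(\theta,q)$.

A *rank policy* serves only informative packets, and each is the $j$th most recent arrival of its source for some *rank* $j\le n_i$. Keeping the $n_i$ latest arrivals is enough to run it. Suppose the previous service of the source had rank $j'$ and $e$ packets have arrived since it started. Then rank $j$ is informative exactly when

$$j<j'+e, \tag{3}$$

with $j'=1$ at the start of a cycle. If the ranks of a source never exceed $n$, then at any time at most $n$ of its waiting packets will later be served.

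**Lemma 1.** *For every policy with finite PAoI and every $\varepsilon>0$, there is a cyclic rank policy whose $b_i$ are at most $1+\varepsilon$ times as large.*

*Proof.* Skip all uninformative services. When the policy serves the $j$th newest of its stored informative packets, serve the $j$th most recent arrival instead. This packet is at least as fresh. Condition (3) holds because only $j'-1$ informative packets remained after the previous service.

Now run the policy until a large time $T$, finish any real service in progress, and restart. For every $x$, the expected extra time is at most $x+T\sum_i\lambda_i\mathbb E(P_i-x)^+$, so it is $o(T)$. The claim follows from (1). ∎

The next lemma says that PAoI tolerates a small fraction of inserted time, however long the individual insertions are.

**Lemma 2.** *Consider two systems with the same buffers. The second has arrival rates at least those of the first, and service times $P_i'$ coupled with $P_i$. Let a cyclic rank policy for the first satisfy $\sum_i\theta_i\mathbb E(P_i'-P_i)^+\le\delta$. Then the second has a cyclic rank policy with the same ranks and with $\theta_i/(1+\delta)\le\theta_i'\le\theta_i$. Its mean cycle length is larger by a factor in $[1,1+\delta]$. If the ranks of source $i$ are at most $n$, then $q_i'\le q_i+n\delta$.*

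*Proof.* Simulate the first system on a virtual clock. When a service ends, sample $P_i$ given the observed $P_i'$. If $P_i>P_i'$, idle for the difference. Otherwise regard the virtual clock as stopped during the last $P_i'-P_i$ time units. The simulation sees the arrivals that occur while its clock runs, thinned to the rates of the first system.

Serve the same source and rank as the simulation. The real arrivals include the virtual ones, so (3) is preserved and each real packet is at least as fresh as the virtual one. The expected stopped time is at most $\delta$ times the mean cycle length. Each unit of it adds at most $n$ to the total waiting time of source $i$. ∎

## IV. Separating the Time Scales

Fix a small $\alpha>0$ and a number $L\ge1$. Suppose each source has a *cap* $\hat\theta_i\in(0,\lambda_i]$ and a *weight* $c_i\ge\hat\theta_im_i$, with $\sum_ic_i\le L$. A *benchmark* is a cyclic rank policy with $\theta_i\le\hat\theta_i$ and $q_i\le L$ for all $i$. Put

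$$y_i=c_i/\hat\theta_i\ge m_i,\qquad \tau_i=1/\lambda_i .$$

To *drop* a source is never to serve it. The notation $O(\cdot)$ hides absolute constants. Two rapidly increasing functions $\Phi$ and $\Psi$ will be specified in Section VI-A.

### A. A Normal Form

Let $K_0=1$ and $K_{j+1}=\Phi(K_j)$. For some $j\le L/\alpha$, the sources with $\lambda_i/\hat\theta_i\in(K_j,K_{j+1}]$ have total weight at most $\alpha$. Drop them and put $K=K_j$. Call a source *scarce* if $\lambda_i\le K\hat\theta_i$ and *abundant* if $\lambda_i>\Phi(K)\hat\theta_i$. Set

$$n=\lceil 2K(L+1)/\alpha\rceil,\qquad \gamma=\frac{\alpha}{nKL},\qquad J=\lceil4L/\gamma\rceil+2 .$$

We choose scales by a second pigeonhole argument. Let the measure $\nu$ on $(0,\infty)$ have the following atoms:

- mass $c_i$ at $y_i$, for every source;
- mass $c_i$ at $\tau_i$, for every scarce source;
- mass $\hat\theta_ix\,\mathbb P(P_i=x)$ at each service value $x$.

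If a law is not a table, we use its table here and below. The total mass is at most $4L$. Choose at most $J$ points $t_1<t_2<\cdots$ that include the extreme atoms and leave mass less than $\gamma$ strictly between neighbors. Let $\mathcal N(r)=\bigcup_j[t_j/r,\,t_jr]$.

Put $r_0=2$ and $r_{s+1}=\Psi(r_s)$. Call $s$ bad if $\nu(\mathcal N(r_{s+1})\setminus\mathcal N(r_s))>\gamma$, or if some ratio $t_{j+1}/t_j$ lies in $(r_s^2,r_{s+1}^2]$. At most $2J$ indices are bad. For the first good one, put

$$r=r_s,\qquad r'=r_{s+1},\qquad R=\lceil2r^{2J}/\gamma\rceil,\qquad \rho=\frac{r'}{Rr}.$$

Through $\Psi$, the separation $\rho$ can be made as large as we like in terms of $\alpha,L,K,r$. We always assume $\rho\ge100KL/\gamma$.

**Lemma 3.** *After dropping further sources of total weight at most $\gamma$, the system can be replaced by a* normal form *with the following properties.*

1. *There are intervals $W_1<Z_1<W_2<\dots<Z_{D-1}<W_D$, called* cells*, with $D\le J$. The* windows *are $W_\ell=[h_\ell,Rh_\ell]$, and the $Z_\ell$ are* zones*. Each cell starts at least $\rho$ times higher than the previous one ends.*
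2. *Each source has a* home *cell. A job draws a time $H_i\ge\gamma y_i$ in its home, with mean $a_i\le3y_i$. Independently, for each higher cell it draws either no mark or a* mark*, which is a number in that cell. Its duration $\tilde P_i$ is its largest mark, or $H_i$ if it has none. All values in $W_\ell$ are multiples of $h_\ell$.*
3. *A* bin *is a zone, or a multiple of $h_\ell$ in $W_\ell$. For a bin $\beta$ above the home, the mark $Y$ of that cell satisfies $\mathbb E[Y;Y\in\beta]=a_ip_{i\beta}$, and $\sum_\beta p_{i\beta}\le2/\gamma$.*
4. *The rates of scarce sources are lowered by a factor at most $1+\gamma$. For such a source, $\tau_i$ lies in a cell at or above its home, called its* clock cell*. If this cell is $W_\ell$, then $\tau_i$ is a multiple of $h_\ell$.*
5. *There are couplings with $\sum_i\hat\theta_i\mathbb E|P_i-\tilde P_i|=O(\gamma L)$. Also, $\sum_i\hat\theta_i\mathbb E[\tilde P_i;\tilde P_i\in Z]\le3\gamma$ for every zone $Z$.*
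6. *The number of types, defined next, is bounded in terms of $\alpha,L,K,r$.*

The *type* of a source records its home, its vector $(p_{i\beta})$, the law of $H_i$ if its home is a window, and whether it is scarce. For a scarce source it also records $\min(n_i,n)$, the clock cell, and $\tau_i$ if the clock cell is a window. A scarce source whose home and clock cell are the same window is *heavy* and has a type of its own.

*Proof.* A component $[x,x']$ of $\mathcal N(r)$ has $x'/x\le r^{2J}$. It gives the window with $h=\gamma x$. If neighbors $t_j,t_{j+1}$ lie in different components, the *gap* $(t_jr',\,t_{j+1}/r')$ is nonempty and has mass less than $\gamma$. It gives the zone $[\gamma t_jr',\,t_{j+1}/r']$. Property 1 follows.

Every atom lies in a component, in a gap, or in the *guard* $\mathcal N(r')\setminus\mathcal N(r)$. Drop a source if its $y_i$ lies in the guard, or if it is scarce and its $\tau_i$ does. The home is the cell containing $y_i$. For a scarce source $y_i\le KL\tau_i$, so the home is not above the clock cell. Round $\tau_i$ up to a multiple of $h_\ell$ if it lies in $W_\ell$. This gives property 4.

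Let $P_i^\circ=\gamma y_i$ if $P_i<\gamma y_i$ or $P_i$ lies in the guard, and let $P_i^\circ=P_i$ otherwise. Round values in $W_\ell$ up to multiples of $h_\ell$. Then $P_i^\circ$ lies in the home or a higher cell and has mean at most $2y_i$. It lies above the home with probability at most $2/\rho$.

Let $H_i$ have the law of $P_i^\circ$ conditioned on the home. If the home is a window, round these probabilities, within the same support, to multiples of $1/\lceil R^2/\gamma\rceil$. Let the mark of a higher cell have the law of $P_i^\circ$ restricted to that cell. Scale down its probabilities in each bin so that $p_{i\beta}$ is rounded down to a multiple of $\gamma/(J(R+1))$. This gives properties 2 and 3.

Each value above the home is at most as likely for $\tilde P_i$ as for $P_i^\circ$. Couple these values when possible, and otherwise use $H_i$. The mean error is $O(\gamma+1/\rho)y_i$, and the guard has mass at most $\gamma$. This proves the first bound in property 5. The second sum is at most three times the mass of the gap.

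Finally, a heavy source has $c_i\ge y_i/(K\tau_i)\ge1/(KR)$, so there are at most $KLR$ of them. All other entries of a type come from bounded sets. ∎

From now on, $\lambda_i$ and $\tau_i$ refer to the normal form. We call $a_i$ the *work* of a job, and we set $p_{iZ}=1$ if the home of source $i$ is the zone $Z$.

### B. Tame Policies and Groups

A rank policy for the normal form is *tame* if it has two properties.

- It serves each scarce source with rank at most $\min(n_i,n)$.
- It never serves a packet of a source whose clock cell is a zone $Z$ if that packet arrived during a service whose duration lies in $Z$.

**Lemma 4.** *For each benchmark there is a tame cyclic policy with $\theta_i-O(\alpha)\hat\theta_i\le\tilde\theta_i\le\theta_i$ for all retained sources, and $\tilde q_i\le q_i+O(\alpha)$ for the scarce ones.*

*Proof.* Skip the services of dropped sources, and the services of scarce sources with rank above $n$. A packet of rank above $n$ either waited at least $n/(2\lambda_i)$ or was followed by $n$ arrivals within that time. By Markov's and Chebyshev's inequalities, such packets have rate at most $2\lambda_i(q_i+1)/n\le\alpha\hat\theta_i$.

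To pass to the lower arrival rates, add simulated arrivals that the policy cannot distinguish from real ones, and skip their services. This scales $\theta_i$ and $q_i$ by a factor at least $1/(1+\gamma)$. To pass to the new service laws, apply Lemma 2 with $\delta=O(\gamma L)$.

Finally, skip the services forbidden by the second property. Services with duration in $Z$ take at most a fraction $3\gamma$ of the time. Since Poisson arrivals see time averages, the rate lost is at most $3\gamma K\hat\theta_i$. ∎

Let $\bar\lambda_i=\lambda_i$ for scarce sources and $\bar\lambda_i=\hat\theta_i$ for abundant ones. Then

$$\gamma c_i/2\le a_i\bar\lambda_i\le3Kc_i. \tag{4}$$

A *role* is a pair $(\xi,\omega)$, where $\xi\in[0,1]$ is a multiple of $\alpha/K$ and $\omega\in[0,L+1]$ is a multiple of $\alpha$. It *promises* source $i$ the performance $(\theta_i,q_i)=(\xi\bar\lambda_i,\omega)$, and it is allowed only if $\xi\bar\lambda_i\le\hat\theta_i$. A dropped source is promised $(0,0)$.

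A *group* $g$ is a type together with a role. Let $G$ bound the number of groups, and put $\Lambda_0=\alpha\gamma/G$. Quantities common to a group, such as $p_{g\beta}$, carry the subscript $g$.

A *design* is a set of active groups together with nominal loads $\Lambda_g\le3KL+1$ from the grid $\Lambda_0+\mathbb Z_{\ge0}/(2\rho)$. An assignment of roles *fits* the design if every retained source is in an active group and the actual loads satisfy

$$\Lambda_g':=\sum_{i\in g}a_i\bar\lambda_i,\qquad |\Lambda_g'-\Lambda_g|\le1/\rho .$$

## V. Analysis of One Scale at a Time

Fix a design and an assignment that fits it. The letter $C$ denotes constants depending only on $\alpha,L,K,r$. The notation $o(\cdot)$ refers to $\rho\to\infty$ with all other parameters fixed. All bounds are computable and uniform over instances. Vector norms are $\ell_1$ norms.

### A. Outcomes, Runs and Routines

For a cell $Q$, the *$Q$-system* ignores all marks above $Q$ and has only jobs with home at or below $Q$. A scarce source is *inner* if its clock cell is at or below $Q$.

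The *outcome* of a time interval in the $Q$-system is a vector $(X_g,U_g,V_g)_g$. Here $X_g$ is the work of group $g$ started in the interval. For inner groups,

$$U_g=\frac1{\Lambda_g'}\sum_{i\in g}a_iN_i,\qquad V_g=\frac1{\Lambda_g'}\sum_{i\in g}a_i\lambda_i\Gamma_i ,$$

where $N_i$ counts the packets started in the interval and $\Gamma_i$ is the time they spent waiting within it. For other groups $U_g=V_g=0$. Large $U$ and small $V$ are good, so we compare an outcome $\hat z$ with a model $z$ by the *deficit*

$$d(\hat z,z)=\sum_g\Big(|\hat z_g^X-z_g^X|+(\hat z_g^U-z_g^U)^++(z_g^V-\hat z_g^V)^+\Big).$$

This function is jointly convex and positively homogeneous.

A *$Q$-run* of a tame policy starts at a stopping time, conditional on an arbitrary history. It follows the policy with marks above $Q$ ignored. It idles from the first moment the policy would start a job with home above $Q$, or from any earlier stopping time. Tameness holds on such a run, because the ignored marks are absent with positive probability.

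Every job lasts at least $\gamma a_i/3$. So a $Q$-run whose length $T$ exceeds the top of $Q$ has an outcome of norm at most $CT$.

A *routine* for $Q$ operates the $Q$-system for a fixed duration, starting and ending with a free server. For inner sources it serves only packets that arrive while it runs, with rank at most $\min(n_i,n)$. It may run dummy jobs, which count in $X$.

For every other group with home at or below $Q$, the routine is handed a *list* of sources of that group. Whenever it wants a job of the group, it starts the next entry, or a dummy job if the list is exhausted. The supplier of the list decides whether an entry is a real packet or a dummy job. This choice does not affect the timeline.

Window $W_\ell$ will have a *block length* $B_\ell\ge Rh_\ell$ and a *slot length* $\sigma_\ell\le h_\ell$, both fixed multiples of $h_\ell$. Put $T=B_\ell$ for $Q=W_\ell$, and $T=\sigma_{\ell+1}$ for $Q=Z_\ell$. A polytope $\mathcal P_Q$ is *$\eta$-accurate* if the following two statements hold.

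**(P1)** The outcome $\hat z$ of every $Q$-run of length $T$ satisfies

$$\min_{z\in\mathcal P_Q}d(\mathbb E\hat z,Tz)\le\eta T\quad\text{(window)},\qquad \mathbb E\min_{z\in\mathcal P_Q}d(\hat z,Tz)\le\eta T\quad\text{(zone)}.$$

**(P2)** Each $z\in\mathcal P_Q$ has a routine, of duration $(1+\eta)T$ for a window and $T$ for a zone, with the following guarantees for all lists. Every inner source $i\in g$ has

$$\mathbb EN_i\ge\lambda_iT(z_g^U-\eta),\qquad \mathbb E\Gamma_i\le T(z_g^V+\eta).$$

Moreover, $\|\mathbb EX-Tz^X\|\le\eta T$ for a window, and $\mathbb E\|X-Tz^X\|\le\eta T$ for a zone.

We define the polytopes recursively, starting from $\mathcal P_{Z_0}=\{0\}$ for an empty cell $Z_0$ below $W_1$. This polytope is exactly accurate.

### B. Analysis for a Zone

Let $W=W_\ell$ and $Z=Z_\ell$. A *zone group* is a group with clock cell $Z$. Define $\mathcal P_Z$ as the set of vectors $z=\phi z'+z''$ with $\phi\ge0$, $z'\in\mathcal P_W$ and $z''\ge0$. The vector $z''$ may have only $X$-coordinates of groups with home $Z$ and $U$-coordinates of zone groups. We require

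$$\phi+\sum_gp_{gZ}\,z_g^X\le1,\qquad z_g^U\le\min\{\phi,\ z_g^X/\Lambda_g\}\ \text{ for zone groups}. \tag{5}$$

Here $\phi$ is the fraction of time spent on the lower scales.

**Lemma 5.** *For each $\eta>0$ there is $\eta'>0$, depending only on $\eta,\alpha,L,K,r$, with the following property. If $\mathcal P_W$ is $\eta'$-accurate and $\rho$ is large enough, then $\mathcal P_Z$ is $\eta$-accurate.*

*Proof.* Write $B=B_\ell$, $\sigma=\sigma_{\ell+1}$ and $Z=[\zeta_-,\zeta_+]$. Then $B=o(\zeta_-)$ and $\zeta_+=o(\sigma)$. A *$Z$-service* is a service whose duration lies in $Z$. We use two facts.

First, the total duration of the $Z$-services started, minus $\sum_gp_{gZ}X_g$, is a martingale. Its variance is at most $C\zeta_+\sigma$, so

$$\mathbb E\Big|\text{time in $Z$-services}-\sum_gp_{gZ}X_g\Big|=o(\sigma). \tag{6}$$

Second, given a block in the $W$-system, one of its jobs has a mark in $Z$ with probability at most $CB/\zeta_-=o(1)$.

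*Property (P1).* Start at the first moment the server is free. Cut the $Z$-run into blocks, each of which ends after time $B$, at the start of a $Z$-service, or at the end of the run. The next block starts immediately, or when the $Z$-service ends. Let $\phi\sigma/B$ be the number of blocks. At most $\sigma/\zeta_-+2$ of them are cut short, so

$$\phi\sigma+\text{time in $Z$-services}\le\sigma+o(\sigma). \tag{7}$$

Each block agrees with a $W$-run, except with probability $o(1)$. Hence the conditional mean of its outcome has deficit at most $(\eta'+o(1))B$ against $Bz_j$, for some $z_j\in\mathcal P_W$. The deviations from the conditional means are martingale differences of size at most $CB$. Their sum has expected norm at most $C\sqrt{\sigma B}=o(\sigma)$. If $z'$ is the average of the $z_j$, the sum of the block outcomes therefore has expected deficit at most $(C\eta'+o(1))\sigma$ against $\sigma\phi z'$. The $V$-coordinates of the whole run are at least those of this sum.

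Form $z$ from $\phi z'$ by adding the actual work of the groups with home $Z$, divided by $\sigma$. For zone groups, set $z_g^U=\min\{\phi,z_g^X/\Lambda_g\}$.

We check that this covers the true $U_g$ of a zone group. On the one hand, $U_g=X_g/\Lambda_g'$. On the other hand, by tameness each served packet either arrived during a block or was waiting when the first block began. Packets of the second kind number at most $n$ per source and contribute at most $n\zeta_+$ to $U_g$. The contribution of arrivals during blocks has compensator at most $\phi\sigma$, and its martingale part has variance at most $C\zeta_+\sigma$. Thus $\mathbb E(U_g-\phi\sigma)^+=o(\sigma)$, and so $\mathbb E\,d(\hat z,\sigma z)\le(C\eta'+o(1))\sigma$.

By (6) and (7), the first constraint in (5) is violated by some $e\ge0$ with $\mathbb Ee\le C\eta'+o(1)$. Then $z/(1+e)\in\mathcal P_Z$, which proves (P1).

*Property (P2).* Fix a small $\kappa$ and a large integer $M$, and let $B'=(1+\eta')B$. A *round* consists of $M$ successive routines for $z'$. Run $\lfloor\phi\sigma/(MB')\rfloor$ rounds, passing on the supplied lists.

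During a round, *keep* each arrival of a zone group $g$ independently with probability $(1-\kappa)z_g^U/\phi$. Kept packets with home below $Z$ form the lists of their groups for the next round. If exactly one packet with home $Z$ was kept, serve it at the end of the round. A kept packet is really served only if it is still the newest of its source. If a job has a mark in $Z$, abandon the round when that job ends. After any $Z$-service, discard all kept packets.

After the rounds, start jobs of each group with home $Z$ until its total work reaches $\sigma z_g^X$. Take them from the supplied list, or use dummy jobs for a zone group. Finally, impose a stopping rule: begin no round and none of these last jobs after time $\sigma-MB'-\zeta_+$, and idle until $\sigma$.

A round contains or is followed by a $Z$-service with probability $o(1)$. This follows from the second fact and from $\sum\lambda_i\le C/\zeta_-$, where the sum is over zone-group sources with home $Z$.

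Ignore the stopping rule for a moment. For groups with home below $Z$, property (P2) for $W$ and the martingale bound above give $\mathbb E|X_g-\sigma z_g^X|\le(C\eta'+o(1))\sigma$. For groups with home $Z$ the same bound holds, because by (5) the kept work exceeds $\sigma z^X_g$ by only $o(\sigma)$ in expectation. By (5) and (6), the part removed by the stopping rule then has expected duration at most $(C\eta'+o(1))\sigma$. Every round, with its $Z$-service, lasts at least $MB'$. So the stopping rule removes only a proportional amount of work and number of rounds.

This proves the bound on $X$. Summing (P2) for $W$ over the rounds begun proves the bounds for sources with clock cell below $Z$.

Now consider a source in a zone group $g$. Its served packets wait at most $2MB'=o(\zeta_-)$, so $\mathbb E\Gamma_i=o(\sigma)$. Condition on a kept arrival of this source in a given round. The other arrivals of zone groups remain Poisson. Apart from the last round and events of probability $o(1)$, the packet can be missed only if its home is below $Z$ and the next round does not finish its list.

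If $z_g'^X<\kappa$, then $z_g^U\le C\kappa$ and there is nothing to prove. Otherwise, by (5), the work on the list has mean at most $(1-\kappa+o(1))z_g'^XMB'+B$. The conditional means of the work offered by the next round add up to at least $MB(z_g'^X-\eta')$. Both fluctuations have variance at most $CMB^2$. When $\eta'$ and $1/M$ are small compared with $\kappa^2$, Chebyshev's inequality bounds the probability of an unfinished list by $C/(\kappa^4M)$. Hence

$$\mathbb EN_i\ge\lambda_i\sigma\Big(z_g^U-C\big(\kappa+\eta'+\kappa^{-4}M^{-1}\big)-o(1)\Big).$$

Choose $\kappa$, then $\eta'$ and $M$, and then $\rho$. ∎

### C. Analysis for a Window

Let $W=W_\ell$, $Z=Z_{\ell-1}$ and $h=h_\ell$. Take $B/h$ and $h/\sigma$ to be integers, and divide a block into slots of length $\sigma$. A source with clock cell $W$ is either heavy or has its home below $W$. In the second case we call it *light*, and it has $a_i\le h/\rho$.

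For these sources, we *record* the first arrival in a slot with a probability chosen so that each slot has a record with probability exactly $\lambda_i\sigma(1-\lambda_i\sigma)$. The expected number of unrecorded arrivals per slot is $(\lambda_i\sigma)^2$.

Recorded packets may be *released* for service. A recorded packet is *eligible* in slot $t$ if it is among the $\min(n_i,n)$ latest records up to slot $t$ and is newer than every packet of its source released in earlier slots. The *local history* of a source lists its records and releases. A *local rule* assigns to each local history a distribution on sets of eligible packets.

Fix a mesh $\delta>0$. We take these distributions from a finite $\delta$-net, and we fix a finite $\delta$-net of $\mathcal P_Z$ that contains $0$.

We now define a finite one-player game. Its state includes the local history of each heavy source, and a distribution $\mu_g$ on local histories for each light group. In each slot, chance draws the records of the heavy sources, and each $\mu_g$ is extended by the law of one more independent record. Then, unless the server is blocked, the player makes one of two moves.

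**(a)** Start a job of a group $g$ with home $W$, which adds $a_g$ to $X_g$. If $g$ is heavy, the player may release an eligible packet. A packet recorded in slot $t'$ and released in slot $t$ adds $\tau_g$ to $U_g$ and $(t-t')\sigma$ to $V_g$. Chance draws $H_g$, and the server is blocked for $H_g/\sigma$ slots, including the current one.

**(b)** Choose $z$ in the net of $\mathcal P_Z$. For each $j\le R$, with probability

$$\sum_g\frac{\sigma z_g^X\,p_{g,jh}}{jh}$$

an *overrun* blocks the server for $jh/\sigma$ slots, including the current one, and nothing is gained. If there is no overrun, the outcome gains $\sigma z$, and the player applies a local rule to each $\mu_g$. Let $u$ be $\tau_g$ times the expected number of packets released under $\mu_g$. Let $v$ be the expected sum of their waits $(t-t')\sigma$. Then $U_g$ gains $\chi u$ and $V_g$ gains $\chi v$, where

$$\chi=\min\{1,\ \sigma z_g^X/(\Lambda_gu)\}.$$

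A *program* is a deterministic strategy, and there are finitely many programs. Define $\mathcal P_W$ as the convex hull of their expected outcomes, divided by $B$.

By induction, the points of all our polytopes have norm at most $C$, and every play has an outcome of norm at most $CB$. For $X$, this holds because a job occupies time at least $\gamma a_i/3$. For $U$ it follows from the bound on $X$. For $V$, it holds because at most $n$ packets of a source await release at any time. In particular, $C$ does not depend on the block and slot lengths. The overrun probabilities add up to at most $C\sigma/h$, which will be small.

**Lemma 6.** *For each $\eta>0$ one can choose $B/h$, $h/\sigma$ and $\delta$, depending only on $\eta,\alpha,L,K,r$, with the following property. If $\mathcal P_Z$ is $\delta$-accurate and $\rho$ is large enough, then $\mathcal P_W$ is $\eta$-accurate.*

*Proof.* Consider one slot in the $Z$-system, with work vector $X$, and reveal the marks in $W$ afterwards. A job of source $i$ has mark $jh$ with probability $a_ip_{i,jh}/(jh)$. These probabilities add up to at most $C\sigma/h$. So the law of the first mark, or of its absence, is within total variation distance

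$$C(\sigma/h)^2+C\|X-\sigma z^X\|/h \tag{8}$$

of the overrun law for $z$.

*Property (P1).* We turn a $W$-run into a play of the game. In each unblocked slot $t$, first generate the policy's $Z$-run over the slot, with outcome $\hat z_t$. Then reveal the marks in $W$ of its jobs. The true run agrees with this trial run up to the first marked job, and that job fills the rest of the slot.

If the trial run stopped because the policy started a job with home $W$, play move (a) for its group. Release the packet if it is an eligible packet of a heavy source. Otherwise play move (b) with the net point $z_t$ that minimizes $e_t=d(\hat z_t,\sigma z_t)$. The accuracy of $\mathcal P_Z$ bounds the expected value of $e_t$ by $2\delta\sigma$. Treat the first mark as the overrun.

If there is no mark, declare the eligible packets of light sources served in the slot to be released. As the local rule, use the rounded empirical frequencies of these releases given the local history, with sources weighted by $a_i$. The game and the true run agree on blocking, since a service of length $jh$ ends exactly $jh/\sigma$ slots after the slot in which it starts.

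The records, and the durations in move (a), have the laws that the game prescribes. Couple the overruns to exact draws using (8). Declare failure if the two differ, or if a mark precedes the job in a move (a). There are at most $B/h+1$ moves (a) before a failure, so failure has probability at most

$$\epsilon_1=C(B/h)(\sigma/h+\delta).$$

After a failure, play move (b) with $z=0$ and no releases. We obtain a randomized strategy playing against exact chance moves, so its expected outcome lies in $B\mathcal P_W$.

Let $\hat\mu_g$ be the $a_i$-weighted empirical distribution of local histories in a light group. New records are independent of each other and of the past, and each relative weight is at most $C/\rho$. Thus one slot of records increases $\mathbb E\|\hat\mu_g-\mu_g\|$ by $o(1)$. Applying the rounded rule increases it by at most $\delta$. The expected distance therefore stays below $\delta B/\sigma+o(1)$.

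The work actually released in slot $t$ is at most $\sigma z_{t,g}^X+e_t$. So the factor $\chi$ costs at most $Ce_t+o(\sigma)$ beyond this distributional error.

We can now list all contributions to the expected deficit of the true outcome against the outcome of the play.

- Failure contributes at most $C\epsilon_1B$.
- The terms $e_t$ contribute at most $C\delta B$.
- The distributional errors contribute at most $C(B/\sigma)^2\delta B+o(B)$.
- Shorter jobs in slots with a move (a) or an overrun are not counted by the game. There are at most $B/h+1$ such slots, so they contribute at most $CB\sigma/h$.
- Packets of heavy and light sources that were already waiting at the start contribute at most $Ch$, since there are at most $n$ per source.
- Any other served packet of such a source is eligible, unless it is unrecorded or another packet arrives later in the slot in which its service starts. These cases contribute at most $CB\sigma/h$.
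- Rounding waits to whole slots adds at most $\sigma$ per packet, which contributes at most $CB\sigma/h$.

Choose $B/h$ large, then $\sigma/h$ small, then $\delta$ small, and then $\rho$ large. The sum is below $\eta B$, and (P1) follows from the convexity of $d$.

*Property (P2).* It suffices to implement one program, since a mixture is obtained by a random choice at the start. The routine idles for one slot. It then executes one game slot in each real slot, using the arrivals of the preceding real slot as records. An overrun ends partway through a real slot. That slot is *omitted*: nothing starts in it, and it is left out of the numbering.

For move (a), start the released packet, the next entry of a supplied list, or a dummy job, as appropriate.

For move (b), let each light source draw its releases from the local rule. Put each released packet on its group's list with probability $(1-\kappa)\chi$, older packets first, where $\kappa>0$ is small. Run the zone routine for $z$ with these lists and the supplied ones. If a job has a mark in $W$, abandon the zone routine, treat the mark as the overrun, and cancel this slot's releases in the local histories.

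A released packet is really served only if, at its turn, it is informative and has rank at most $\min(n_i,n)$. Otherwise a dummy job is run. The total duration is at most $B+\sigma(B/h+2)+Rh$, and we pad it to $(1+\eta)B$.

The zone routine meets its guarantee for all lists. By (8), we can therefore couple this process, except with probability $\epsilon_1$, with an *ideal* process whose overruns follow the game's law. In the ideal process, given the play, the local histories in a light group are independent with law $\mu_g$.

Now sum the guarantees of the zone routine over the slots. Given any slot, an overrun has probability at most $C\sigma/h$. This gives the required bounds for $X$, and for sources with clock cell below $W$, with error at most $C(\epsilon_1+\delta+\sigma/h)$.

It remains to treat a heavy or light source $i$. Slots with $z_g^X<\kappa$ add at most $C\kappa B$ to $U_g$ for a light group, so we disregard their contribution to $N_i$. In any other slot of the ideal process, the listed work has conditional mean at most $(1-\kappa+o(1))\sigma z_g^X$. Its variance is at most $n^2\sum_{i\in g}a_i^2=o(\sigma^2)$. The zone routine offers work at least $\sigma(z_g^X-\kappa^2/2)$, except with probability $2\delta/\kappa^2$. So all these lists are finished in all slots without an overrun, except with probability $\epsilon_1+C(B/\sigma)\delta/\kappa^2+o(1)$.

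A packet of source $i$ whose turn comes is really served unless one of the following happens during the block:

- the source has an unrecorded arrival;
- it has an arrival in an omitted slot;
- it has an arrival in a real slot in which it is listed;
- it is listed in a slot with an overrun.

The source has $\lambda_iB\le B/h$ arrivals on average, and there are at most $B/h+1$ omitted slots. Hence each of these events has probability at most $C(B/h)(\sigma/h)$.

Let $\epsilon_2$ be the total probability of all the exceptional events above. Outside them, the source is served exactly as in the ideal process. Its number of records has second moment at most $C(B/h)^2$. If $z^*$ is the expected outcome of the program divided by $B$, the Cauchy–Schwarz inequality gives

$$\mathbb EN_i\ge\lambda_iB\big(z_g^{*U}-C\kappa-C\sqrt{\epsilon_2}\big).$$

Outside the exceptional events, each packet waits at most $\sigma(B/h+3)$ longer than in the game. In all cases $\Gamma_i\le2nB$. Therefore

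$$\mathbb E\Gamma_i\le B\big(z_g^{*V}+C(B/h)(\sigma/h)+C\epsilon_2\big).$$

Choose $\kappa$ small, and then choose the other parameters in the same order as before. ∎

## VI. Near-Optimal Policies

### A. Separable Costs

**Theorem 7.** *Let caps and weights be as in Section IV. Let $F_i:[0,1]\times[0,L+1]\to\mathbb R$ be computable in polynomial time, nonincreasing in the first argument, nondecreasing in the second, and $c_i$-Lipschitz. In time $f(\alpha,L)$ times a fixed polynomial, one can compute promises $(\theta_i',q_i')\in[0,\hat\theta_i]\times[0,L+1]$ and a cyclic rank policy such that:*

*(a) for every benchmark, $\sum_iF_i(\theta_i'/\hat\theta_i,q_i')\le\sum_iF_i(\theta_i/\hat\theta_i,q_i)+\alpha$;*

*(b) the computed policy has $\theta_i\ge\theta_i'-\alpha\hat\theta_i$ and $q_i\le q_i'+\alpha$ for every source, and its mean cycle length is known up to a factor $1+\alpha$.*

*Proof.* We prove the theorem with errors $O(L\alpha)$ in place of $\alpha$. The statement follows by rescaling $\alpha$.

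*Parameters.* Put $\eta=\alpha\Lambda_0/(4K)$. Apply Lemma 6 to $W_D$ with accuracy $\eta$, then Lemma 5 to $Z_{D-1}$ with the accuracy that Lemma 6 demands, and continue downwards. This fixes all block lengths, slot lengths and meshes. It also gives a lower bound on $\rho$, which we take to be at least $100/(\alpha\Lambda_0)$. Taking the worst case over $D\le J$, this bound depends only on $\alpha,L,K,r$, and it defines $\Psi$.

With $\Psi$ fixed, $r$ and hence $G$ are bounded in terms of $\alpha,L,K$. Using this bound on $G$, put $\Phi(K)=K+\lceil2G/(\gamma\alpha^2)\rceil$. Neither $\Psi$ nor the bound on $G$ depends on $\Phi$, so the choices are not circular. All constants are now bounded in terms of $\alpha$ and $L$, and $\mathcal P_{W_D}$ is $\eta$-accurate.

*Algorithm.* Call a design *certified* if some $z\in\mathcal P_{W_D}$ satisfies, for its active groups,

$$z_g^U\ge\xi_g-\alpha/K,\quad z_g^V\le\omega_g+\alpha\quad\text{(scarce)},\qquad |z_g^X/\Lambda_g-\xi_g|\le2\alpha\quad\text{(abundant)}. \tag{9}$$

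The number of designs and the size of each polytope are bounded in terms of $\alpha$ and $L$. So we can find all certified designs.

For each of them we seek a cheap assignment that fits. Let $c_0=\min\{\alpha,1/(6K\rho)\}/(2G)$. Enumerate the choices, a role or dropping, for the at most $L/c_0$ sources with $c_i>c_0$. For the other sources, solve the linear program that makes these choices fractionally, minimizes the cost of the promises, and keeps each load within $1/(2\rho)$ of $\Lambda_g$.

At a vertex of this program, at most $2G$ sources are split. Drop them. By (4), the resulting assignment fits. Dropping a source raises the cost by at most $c_i$, so the total increase is at most $\alpha$. Keep the cheapest result.

*Cost.* Given a benchmark, take the tame policy of Lemma 4. Give each source the role obtained by rounding $\tilde\theta_i/\bar\lambda_i$ down and $\tilde q_i$ up, with $\omega=0$ for abundant sources. Drop the groups whose load is below $\Lambda_0$, and skip their services. By (4), their total weight is at most $2\alpha$. The cost of the promises exceeds the benchmark's cost by $O(L\alpha)$.

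Choose the nominal loads within $1/(2\rho)$ of the actual loads. The $W_D$-system is the full normal form. Apply (P1) to consecutive blocks and average over time. By convexity, some $z\in\mathcal P_{W_D}$ has deficit at most $\eta$ against the long-run rates, and this $z$ satisfies (9). So the design is certified, and the algorithm finds an assignment that costs at most $\alpha$ more.

*Policy.* A cycle repeats the routine for $z$ a fixed number of times. Choose this number so that the blocks have total nominal length $T\ge1/(\alpha\min_i\hat\theta_i)$. By (P2) and (9), every scarce source meets its promise up to $O(\alpha)$, in the sense of (b).

We must supply the lists of the abundant groups. Place source $i$ at the positions $s/\hat\theta_i$ for $s=1,2,\dots$, and list the entries by position, breaking ties by index. At each of its turns, source $i$ sends its newest packet if one has arrived since its previous turn in the cycle. Otherwise a dummy job is run. The timeline is thus independent of its arrivals.

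If the last position used is $x$, then source $i$ has had between $\hat\theta_ix-1$ and $\hat\theta_ix$ turns. So $X_g$ lies between $\Lambda_g'x-\sum_{j\in g}a_j$ and $\Lambda_g'x$. By (P2) and (9), the turns of source $i$ have rate $\hat\theta_i(\xi_g\pm O(\alpha))$.

Let $c^{(i)}$ be the total weight of the sources $j\in g$ with $\hat\theta_j\ge\hat\theta_i$. From one turn of $i$ to the next, counting the first of the two, each such $j$ has at least $\hat\theta_j/(2\hat\theta_i)$ turns. Each of these lasts at least $\gamma y_j$. Hence the turns of $i$ are at least $\gamma c^{(i)}/(2\hat\theta_i)$ apart.

The sources with $c^{(i)}<\alpha/G$ have total weight at most $\alpha$ over all groups. Change their promises to $(0,0)$, which raises the cost by at most $\alpha$ and completes the proof of (a). For every other abundant source, the choice of $\Phi$ makes the spacing at least $\tau_i/\alpha$. Each turn after the first then finds a packet with probability at least $1-\alpha$. For all abundant sources, the expected wait per turn is at most $\tau_i$, so $q_i\le2\hat\theta_i\tau_i\le\alpha$.

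Finally, transfer the policy to the original system by Lemma 2. All ranks are at most $n$, and $\theta_i\le2K\hat\theta_i$. So Lemma 2 applies with $\delta=O(KL\gamma)=O(\alpha/n)$, which proves (b). ∎

### B. Weighted PAoI

We first recall the simple policy behind the factor 2. Suppose $\theta_i^\circ\le\lambda_i$ and $\sum_i\theta_i^\circ m_i\le1$. Admit packets of source $i$ at rate $\theta_i^\circ$, and serve an admitted packet only if it finds the server idle. This is the M/G/1/1 system of [4]. It has

$$\theta_i=\frac{\theta_i^\circ}{1+\sum_j\theta_j^\circ m_j}\ge\frac{\theta_i^\circ}2,\qquad q_i=0. \tag{10}$$

By (2), choosing $\theta^\circ$ to minimize $\sum_iw_i/\theta_i^\circ$ gives a 2-approximation. We use this policy as a safety net for the sources that Theorem 7 neglects.

**Theorem 8.** *There is a computable function $f$ with the following property. Given $\varepsilon>0$ and weights $w_i>0$, one can compute in time $f(\varepsilon)$ times a fixed polynomial in the input size a cyclic policy with*

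$$\sum_iw_iA_i\le(1+\varepsilon)\inf_\pi\sum_iw_iA_i(\pi),$$

*where the infimum is over all causal non-preemptive policies.*

*Proof.* We obtain the factor $1+O(\varepsilon)$ for $\sum_iw_ib_i$, which suffices. By Lemma 1, we may compare with a cyclic rank policy, whose values we denote by $\theta_i^*$ and $b_i^*$.

Compute a feasible $\theta^\circ$ for which $S=\sum_iw_i/\theta_i^\circ$ is at most twice its minimum. This is a one-parameter water-filling problem. By (2), $S\le2\sum_iw_ib_i^*$. Put

$$\hat\theta_i=\min\{\lambda_i,\theta_i^\circ/\varepsilon\},\qquad c_i=\frac{w_i}{S\theta_i^\circ}+\hat\theta_im_i,\qquad L=\frac2{\varepsilon^2},\qquad \psi_i(\theta,q)=\frac{1+q}{\theta+\varepsilon\theta_i^\circ}.$$

Let $M=(L+3)/\varepsilon^3$. For $q\le L+2$, the function $\psi_i$ is $(M/\theta_i^\circ)$-Lipschitz in $(\theta/\hat\theta_i,q)$. Apply Theorem 7 with $F_i=w_i\psi_i/(MS)$ and $\alpha=\varepsilon/M$.

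We turn the comparison policy into a benchmark. If $b_i^*\ge1/(\varepsilon\theta_i^\circ)$, drop source $i$. Then $\psi_i(0,0)\le b_i^*$. Otherwise thin the source to rate $\min\{\theta_i^*,\hat\theta_i\}$. Thinning preserves $q_i/\theta_i$, which is at most $b_i^*$. So $q_i\le1/\varepsilon^2$ and $\psi_i\le b_i^*+\varepsilon/\theta_i^\circ$.

By parts (a) and (b) of Theorem 7, the computed policy satisfies

$$\sum_iw_i\psi_i(\theta_i,q_i)\le\sum_iw_ib_i^*+\varepsilon S+3\alpha MS\le(1+8\varepsilon)\sum_iw_ib_i^* .$$

Time-share it with the policy (10) in the ratio $1:2\varepsilon$. The shares can be realized up to a factor $1+\alpha$. By (2), the result has $b_i\le(1+O(\varepsilon))\psi_i(\theta_i,q_i)$ for every source. ∎

### C. The Achievable Region

**Theorem 9.** *Given $\varepsilon>0$ and targets $\hat A_1,\dots,\hat A_k$, in time $f(\varepsilon)$ times a fixed polynomial one can either report correctly that no policy has $A_i\le\hat A_i$ for all $i$, or compute a cyclic policy with $A_i\le(1+\varepsilon)\hat A_i$ for all $i$.*

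*Proof.* Again the factor $1+O(\varepsilon)$ suffices. Let $\hat b_i=\hat A_i-m_i$. By Lemma 1 and (2), we may reject unless

$$\hat b_i\ge1/\lambda_i\ \text{ for all }i,\qquad \sum_im_i/\hat b_i\le1. \tag{11}$$

Put $\hat\theta_i=\min\{\lambda_i,1/(\varepsilon\hat b_i)\}$, $L=2/\varepsilon$ and $\alpha=\varepsilon^2$. Define the *payoff* of source $i$ as $(1+2\varepsilon)\hat b_i\theta_i-q_i$.

If the targets are achievable, Lemma 1 gives a cyclic rank policy with $b_i\le(1+\varepsilon)\hat b_i$. Thin each source to rate at most $\hat\theta_i$, which gives a benchmark. An unthinned source has payoff at least 1 by (2). A thinned source has $\theta_i=1/(\varepsilon\hat b_i)$ and $q_i/\theta_i\le(1+\varepsilon)\hat b_i$, so its payoff is also at least 1.

For a probability vector $u$ on the sources, apply Theorem 7 with $c_i=u_i+\hat\theta_im_i$, and with $F_i$ equal to $-\varepsilon u_i/3$ times the payoff. If the targets are achievable, the promised payoffs have $u$-average at least $1-3\varepsilon$. If they do not, we reject. Promised payoffs lie in $[-3/\varepsilon,3/\varepsilon]$.

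We use the following standard guarantee for multiplicative weights [17]. For any payoff vectors in $[-\lambda,\lambda]^k$, the method chooses probability vectors adaptively for $O(1+\lambda^2\varepsilon^{-2}\log k)$ rounds. The time average of every coordinate is then at least the time average of the weighted payoffs, minus $\varepsilon$.

Unless we reject, every source thus has average promised payoff at least $1-4\varepsilon$. By Theorem 7(b), its average actual payoff is at least $1-8\varepsilon$. Time-sharing the computed policies equally gives

$$(1-8\varepsilon)(1+q_i)\le1-8\varepsilon+q_i\le(1+2\varepsilon)\hat b_i\theta_i .$$

So $b_i\le(1+O(\varepsilon))\hat b_i$. Realizing the shares only up to a factor $1+\alpha$ preserves this bound. ∎

**Corollary 10.** *The objective $\max_iw_iA_i$ can be minimized within a factor $1+\varepsilon$ over all policies, in time $f(\varepsilon)$ times a fixed polynomial.*

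*Proof.* Let $t_0$ be the least $t$ for which the targets $t/w_i$ satisfy (11). By (10) with $\theta_i^\circ=1/\hat b_i$, the optimum lies in $[t_0,2t_0]$. Apply Theorem 9 along a geometric grid of ratio $1+\varepsilon$ that covers this interval, and rescale $\varepsilon$. ∎

### D. Discussion on the Metric

Two properties of the mean peak are essential above. By Lemma 2, a rare long delay costs only in proportion to the fraction of time it takes. By (2), policies can be time-shared over long cycles. Neither property holds for time-average AoI, which penalizes long gaps quadratically, and we make no claim for that metric.

For the same reason, a policy that is nearly optimal for PAoI may leave a source unserved for a long stretch. This reinforces the caution in [3] that the mean peak does not capture every aspect of freshness.

## VII. Concluding Remarks and Future Work

We considered the control of PAoI in a multi-class M/G/1 queue with arbitrary buffers and service laws. For the weighted sum, the weighted maximum and individual targets, a policy within any prescribed factor above one of the best causal policy can be computed in polynomial time. The degree of the polynomial does not depend on the accuracy.

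The function $f$ comes from nested pigeonhole arguments and grows extremely fast. The results therefore show what can be approximated, and they do not yet give a practical scheduler. We have not proved that exact optimization is hard, and a running time polynomial in $1/\varepsilon$ is not ruled out. It would also be useful to know how much of the optimum a simple index rule can guarantee, and whether the method extends to preemptive service or to constraints on the tail of the peak age.
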